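\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bp}{\noindent{\it Proof. }}
\newcommand{\ep}[1]{\par\nopagebreak\hfill$\square$\ [#1]\par\medskip}

\theoremstyle{plain}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Lyapunov exponents rigidity]{A short proof of Lyapunov exponents rigidity for DA-diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
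\subjclass[2020]{37C15; 37D20; 37D25; 37D30}

\begin{abstract}
Micena, Moore, Rodriguez Hertz and Ures proved that a $C^\infty$ volume preserving
DA-diffeomorphism of $\T^3$ with the Lyapunov exponents of its linear part is smoothly
conjugate to it. We give a short proof, which includes the Anosov case. It uses no entropy,
center foliation, accessibility or Liv\v sic theory, and it quotes no earlier smooth
rigidity theorem.
\end{abstract}
\maketitle

%----------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------

The {\bf Lyapunov exponents} of a volume preserving diffeomorphism are the growth rates of
its derivative along typical orbits. They are finitely many numbers attached to almost every
point, and a smooth conjugacy preserves them.

\begin{question}\label{question}
Is a diffeomorphism with the Lyapunov exponents of a linear model smoothly conjugate to that model?
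\end{question}

This is a discrete-time relative of A.~Katok's entropy conjecture for geodesic flows
\cite{Ka}. For partially hyperbolic Anosov diffeomorphisms of $\T^3$, Saghin and Yang
\cite{SY} answered it affirmatively, building on Gogolev--Guysinsky \cite{GG} and Gogolev
\cite{Go}. Micena, Moore, Rodriguez Hertz and Ures \cite{MMRU} removed the Anosov hypothesis.
Their theorem is the subject of this note.

A {\bf DA-diffeomorphism} is a partially hyperbolic diffeomorphism $f$ of $\T^3$, with splitting
$E^s\oplus E^c\oplus E^u$, that is isotopic to a hyperbolic automorphism $A$, its
{\bf linear part}. We call $f$ {\bf volume preserving} if it preserves the probability
measure $m$ given by a smooth volume form $\Omega$.

\begin{notation}
The exponents of $A$ are $\lambda^s_A<\lambda^c_A<\lambda^u_A$. For $\sigma=s,c,u$ we put
$J^\sigma_n(x)=\|Df^n|_{E^\sigma(x)}\|$ and, for $m$-almost every $x$,
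\[
\lambda^\sigma(f,x)=\lim_{n\to\infty}\frac1n\log J^\sigma_n(x).
\]
\end{notation}

\begin{maintheo}[Lyapunov exponents rigidity]
Let $f$ be a $C^\infty$ volume preserving DA-diffeomorphism with linear part $A$.
The following are equivalent:
\begin{enumerate}
\item $f$ is $C^\infty$ conjugate to $A$;
\item $\lambda^\sigma(f,x)=\lambda^\sigma_A$ for $m$-almost every $x$ and $\sigma=s,c,u$;
\item $\int\lambda^\sigma(f,x)\,dm=\lambda^\sigma_A$ for $\sigma=s,u$.
\end{enumerate}
\end{maintheo}

\subsection*{Organization of the paper}
Section \ref{prelim} states the results that we quote. Theorem \ref{thmA}
(Section \ref{secA}) shows that $Df^n$ grows exactly like $A^n$, up to a bounded factor.
Theorem \ref{thmB} (proved in Section \ref{secB}) deduces that two of the three coordinates of
the conjugacy are smooth. In Section \ref{secMain} the volume form supplies the third.

The proof in \cite{MMRU} works along the center foliation. It combines Ures' description of the
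measure of maximal entropy \cite{U}, the Ledrappier--Young argument \cite{LY}, an accessibility
dichotomy \cite{GS} and Wilkinson's Liv\v sic theorem \cite{Wi} to show that $f$ is Anosov.
It then applies \cite{SY}, and through it \cite{GG,Go}. Here the Anosov property comes from the two
strong foliations and the differentiability of monotone functions, and smoothness is proved directly.

Several of the ideas have precedents. The inequality $\lambda^u(f,x)\le\lambda^u_A$, which we
meet on the way, goes back to Micena and Tahzibi \cite{MT}. Theorem \ref{thmA} is close to
recent results of Buzzi, Shi, Yang and Yang \cite{BSYY}. Using Margulis measures and partial
entropy, they show for a class of expanding foliations, including those of DA-diffeomorphisms, that the
log-Jacobian is measurably cohomologous to a constant when a Gibbs state has maximal entropy along
the foliation. What we contribute to this step is an elementary proof.

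Studying an unstable coordinate of the conjugacy through \emph{negative} iterates is the
method of Kalinin, Sadovskaya and Wang \cite{KSW}. Wang \cite{Wa} identifies the resulting limit
by integrating by parts against Fourier modes, as we do in Claim \ref{weak}. Both arguments start from
$C^{1+\alpha}$ regularity of the conjugacy, at least along some foliation. We start from the
growth rates alone, and a convexity argument replaces their estimates on distributions.
Recovering the strong unstable coordinate from a small divisor equation is Gogolev's idea \cite{Go}.

%----------------------------------------------------------
\section{Preliminaries}\label{prelim}
%----------------------------------------------------------

Throughout, $f$ is a $C^\infty$ volume preserving DA-diffeomorphism.
{\bf Partial hyperbolicity} is meant in the pointwise sense: the line bundles $E^\sigma$ are continuous
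and invariant and, for some metric, $J^s_1<J^c_1<J^u_1$ and $J^s_1<1<J^u_1$ at every point.

We use the same letter for an object on $\T^3$ and for its lift to $\R^3$. {\bf Periodic} means
$\Z^3$-periodic. We write $a\asymp b$ if $a/b$ lies between two positive constants that depend only on $f$.

The bundles $E^s,E^u$ are tangent to invariant foliations $\cW^s,\cW^u$ with uniformly smooth leaves
\cite{HPS}. These foliations are {\bf absolutely continuous} \cite{BP}. We need only this consequence:
a Borel set that meets every leaf in a set of zero length has zero volume.

\begin{theorem}[Potrie \cite{Po}, Hammerlindl--Potrie {\cite[Proposition 3.3, Theorem 3.5]{HP}}]\label{geometry}
The eigenvalues of $A$ are real and satisfy $|\mu_s|<|\mu_c|<|\mu_u|$. Let $e_s,e_c,e_u$ be
corresponding eigenvectors. For $\sigma=s,u$ and $x,y$ on one leaf of $\cW^\sigma$ in $\R^3$:
\begin{enumerate}
\item the leaf distance satisfies $d_\sigma(x,y)\le C|x-y|+C$;
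\item the angle between $x-y$ and $\R e_\sigma$ tends to $0$ uniformly as $|x-y|\to\infty$.
\end{enumerate}
\end{theorem}

(In \cite{HP} one excludes periodic tori tangent to $E^s\oplus E^c$ or $E^c\oplus E^u$.
Such a torus is a repeller or an attractor, so a volume preserving map has none.)
Let $\ell^s,\ell^c,\ell^u$ be the linear forms dual to $e_s,e_c,e_u$. By (1) and (2), for $\sigma=s,u$,
\begin{equation}\label{escape}
|\ell^\sigma(x)-\ell^\sigma(y)|\to\infty\quad\text{uniformly as }d_\sigma(x,y)\to\infty .
\end{equation}

\begin{theorem}[Franks \cite{Fr}, Manning \cite{Ma}]\label{franks}
There is a unique continuous map $h:\R^3\to\R^3$ with $h-\id$ periodic and $h\circ f=A\circ h$.
If $f$ is Anosov, $h$ is a homeomorphism, and it takes the stable and unstable leaves of $f$ onto those of $A$.
\end{theorem}

\begin{notation}
The {\bf coordinates} of $h$ are $h^\sigma=\ell^\sigma\circ h$. Thus $h^\sigma-\ell^\sigma$ is periodic and
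$h^\sigma\circ f=\mu_\sigma h^\sigma$.
\end{notation}

Our goal is to show that condition (3) of the Main Theorem makes $h$ a smooth diffeomorphism.
Replacing $f$ by a nonzero power changes neither $h$ nor that condition. Passing to $f^2$ or $f^{-2}$,
we assume from now on that
\[
0<\mu_s<1<\mu_c<\mu_u,\qquad \mu_s\mu_c\mu_u=1,\qquad f^*\Omega=\Omega .
\]

\begin{theorem}[Journ\'e \cite{J}]\label{journe}
Consider two transverse continuous foliations of complementary dimensions with uniformly $C^\infty$
leaves. If a continuous function is $C^\infty$ along the leaves of both, with uniformly bounded leafwise
derivatives of each order $r\ge1$, then it is $C^\infty$.
\end{theorem}

The next two lemmas are classical, and we include their proofs.

\begin{lemma}[Atkinson \cite{At}]\label{atkinson}
Let $S_n$ be the Birkhoff sums of a continuous function on $\T^3$. If $S_n(x)=o(n)$ almost everywhere,
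then almost every $x$ satisfies $|S_n(x)|<1$ for infinitely many $n$.
\end{lemma}
\bp
Let $Y_N=\{x:|S_n(x)|\ge1\text{ for all }n\ge N\}$. If $f^i(x)\in Y_N$ and $j\ge i+N$, then
$|S_j(x)-S_i(x)|\ge1$. Counting each residue class modulo $N$ separately, we see that almost every orbit visits $Y_N$ at most
$N(1+2\max_{i<n}|S_i(x)|)=o(n)$ times before time $n$. Dividing by $n$ and integrating gives $m(Y_N)=0$.
\ep{Lemma \ref{atkinson}}

\begin{lemma}[Liouville's inequality]\label{liouville}
There is $c>0$ such that $|q\cdot e_\sigma|\ge c|q|^{-2}$ for all $q\in\Z^3\setminus\{0\}$ and $\sigma=s,c,u$.
In particular, the lines with direction $e_\sigma$ are dense in $\T^3$.
\end{lemma}
\bp
The characteristic polynomial of $A$ is irreducible over $\mathbb Q$, since a rational root would be $\pm1$.
Hence $\det(q,A^{T}q,(A^{T})^2q)$ is a nonzero integer. By Vandermonde's formula it is a fixed multiple of
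$(q\cdot e_s)(q\cdot e_c)(q\cdot e_u)$, and each factor is $O(|q|)$.
\ep{Lemma \ref{liouville}}

%----------------------------------------------------------
\section{Preliminary rigidity results}\label{secA}
%----------------------------------------------------------

\begin{maintheorem}[Rigidity of the growth rates]\label{thmA}
Condition {\rm(3)} of the Main Theorem implies
\begin{equation}\label{rates}
J^\sigma_n(x)\asymp\mu_\sigma^n\qquad\text{for all }x\in\T^3,\ n\in\Z,\ \sigma=s,c,u.
\end{equation}
In particular, $f$ is Anosov.
\end{maintheorem}

\begin{maintheorem}[Two smooth coordinates]\label{thmB}
If \eqref{rates} holds, then $h^s$ and $h^c$ are $C^\infty$.
\end{maintheorem}

\subsection{Strategy to prove Theorem \ref{thmA}}
The ratio $J^u_n(x)/\mu_u^n$ is comparable to a difference quotient of $h^u$ along $\cW^u(x)$.
Since $h^u$ is monotone on leaves, these quotients converge almost everywhere.
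Lemma \ref{atkinson} brings the ratio back near $1$ infinitely often, so the limit is comparable to $1$.

\subsection{Proof of Theorem \ref{thmA}}
We write $|I|$ for the length of an arc or of an interval.

\begin{claim}\label{monotone}
$h^u$ is strictly monotone on each leaf of $\cW^u$, and $|h^u(I)|\asymp1$ for all arcs $I$ of length $1$ in these leaves.
\end{claim}
\bp
Suppose that $x\ne y$ lie on one leaf and $h^u(x)=h^u(y)$. Then $h^u(f^nx)=h^u(f^ny)$, so
$\ell^u(f^nx)-\ell^u(f^ny)$ is bounded, while $d_u(f^nx,f^ny)\to\infty$. This contradicts \eqref{escape}.
So $h^u$ is injective, hence strictly monotone, on each leaf. Finally, $|h^u(I)|$ is a positive, continuous
and periodic function of the midpoint of $I$.
\ep{Claim \ref{monotone}}

Let $\rho(x)$ be the absolute value of the derivative of $h^u$ at $x$ with respect to arc length on $\cW^u(x)$.
A monotone function has a finite derivative almost everywhere, and $\cW^u$ is absolutely continuous.
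So $\rho$ is defined and finite $m$-almost everywhere. It is periodic, and the chain rule gives
\begin{equation}\label{chain}
\rho(f^nx)\,J^u_n(x)=\mu_u^n\,\rho(x).
\end{equation}

\begin{claim}\label{density}
$\rho(x)\asymp1$ for $m$-almost every $x$.
\end{claim}
\bp
Let $S_n(x)=\log(J^u_n(x)/\mu_u^n)$. These are the Birkhoff sums of $S_1$. Let $I_n\ni x$ be the
preimage under $f^n$ of the arc of $\cW^u$ of length $1$ centered at $f^n(x)$. Bounded distortion gives
$|I_n|\asymp1/J^u_n(x)$, and Claim \ref{monotone} gives $|h^u(I_n)|\asymp\mu_u^{-n}$. Hence
\begin{equation}\label{quotient}
e^{S_n(x)}\asymp\frac{|h^u(I_n)|}{|I_n|},\qquad\text{and}\qquad
\frac{|h^u(I_n)|}{|I_n|}\longrightarrow\rho(x)<\infty\quad m\text{-a.e.}
\end{equation}
So for almost every $x$ the sequence $S_n(x)$ is bounded above, and $\lambda^u(f,x)\le\lambda^u_A$.
By condition (3), equality holds almost everywhere, that is, $S_n(x)=o(n)$. By Lemma \ref{atkinson},
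$|S_n(x)|<1$ along a subsequence. Take the limit in \eqref{quotient} along it.
\ep{Claim \ref{density}}

By \eqref{chain} and Claim \ref{density}, $J^u_n(x)\asymp\mu_u^n$ for all $n\in\Z$ and almost every $x$.
By continuity this holds for every $x$. The argument did not use the position of $\mu_c$ relative to $1$,
so it applies to $f^{-1}$ and gives $J^s_n\asymp\mu_s^n$. The angles between the three bundles are bounded
below and $f$ preserves volume. Therefore $J^s_nJ^c_nJ^u_n\asymp1$, and
$J^c_n\asymp(\mu_s\mu_u)^{-n}=\mu_c^n$.
\ep{Theorem \ref{thmA}}

%----------------------------------------------------------
\section{Proof of Theorem \ref{thmB}}\label{secB}
%----------------------------------------------------------

By \eqref{rates}, $f$ is Anosov, so $h$ has a continuous inverse $g$, with $g-\id$ periodic.
We treat both coordinates at once. Put
\[
(F,B,\theta)=
\begin{cases}
(f,\,A,\,\mu_s)&\text{if }\sigma=s,\\
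(f^{-1},\,A^{-1},\,\mu_c^{-1})&\text{if }\sigma=c,
\end{cases}
\qquad e=e_\sigma,\quad \ell=\ell^\sigma .
\]
Then $0<\theta<1$, $Be=\theta e$ and $\ell\circ B=\theta\ell$.
Let $\cW$ be the stable foliation of the Anosov map $F$, tangent to $E^s$ or to $E^c\oplus E^u$
respectively. Let $V\ni e$ be the stable space of $B$. In both cases \eqref{rates} gives
\begin{equation}\label{contraction}
\|DF^n|_{T\cW}\|\le C\theta^n\qquad(n\ge0).
\end{equation}
Passing to a power, we may assume that $\|DF|_{T\cW}\|<1$.

The form $\ell$ vanishes on the unstable space of $B$, so $h^\sigma$ is constant on the unstable leaves of $F$.
By Theorem \ref{journe}, it suffices to bound the derivatives of $h^\sigma$ along $\cW$.
We do so by approximating $h^\sigma$ with averages of the smooth functions
\[
\phi_n=\theta^{-n}\,\ell\circ F^n,\qquad n\ge0 .
\]

Let $P_x$ be the open ball of a small fixed radius centered at $x$ in $\cW(x)$, and let $\gamma_x$ be its
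parametrization by the exponential map of the leaf. By the stable manifold theorem, $\gamma_x$ has uniformly
bounded derivatives of each order and depends continuously on $x$ in the $C^\infty$ topology.

\begin{claim}\label{bounds}
For each $r\ge1$ there is $C_r$ such that $\|D^r(\phi_n\circ\gamma_x)\|\le C_r$ for all $n$ and $x$.
\end{claim}
\bp
This is a standard estimate; compare \cite{LMM,KSW}. Let
$F_j=\gamma_{F^{j+1}x}^{-1}\circ F\circ\gamma_{F^jx}$ and $G_n=F_{n-1}\circ\dots\circ F_0$.
Since $\phi_n\circ\gamma_x=\theta^{-n}\ell\circ\gamma_{F^nx}\circ G_n$, it is enough to prove
$\|D^rG_n\|=O(\theta^n)$ for each $r\ge1$, uniformly in $x$. For $r=1$ this is \eqref{contraction}. For $r\ge2$,
\[
D^rG_{n+1}=(DF_n\circ G_n)\,D^rG_n+R_n,
\]
where every term of $R_n$ contains at least two factors $D^iG_n$ with $1\le i<r$. By induction on $r$,
$\|R_n\|=O(\theta^{2n})$. Now $D^rG_0=0$, and a composition of $k$ consecutive maps $F_j$ has derivative
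$O(\theta^k)$. Hence $\|D^rG_n\|=O\big(\sum_{j<n}\theta^{n-1-j}\theta^{2j}\big)=O(\theta^n)$.
\ep{Claim \ref{bounds}}

Fix a ball $Q\subset V$ centered at $0$ and so large that $e\in Q$ and $h(P_x)\subset h(x)+Q$ for all $x$.
The function $w=\ell\circ g-\ell$ is continuous and periodic. Since $F\circ g=g\circ B$,
\[
\phi_n\circ g=\ell+w_n,\qquad\text{where }w_n=\theta^{-n}\,w\circ B^n .
\]
For $(y,v)\in\T^3\times Q$ define
\begin{equation}\label{increment}
b_n(y,v)=w_n(y+v)-w_n(y)=\phi_n(g(y+v))-\phi_n(g(y))-\ell(v).
\end{equation}

\begin{claim}\label{weak}
$b_n\to0$ weakly in $L^2(\T^3\times Q)$, with respect to Lebesgue measure.
\end{claim}
\bp
The points $g(y)$ and $g(y+v)$ lie on one leaf of $\cW$, and by compactness their leaf distance is bounded.
So \eqref{contraction} and \eqref{increment} show that the $b_n$ are uniformly bounded. Taking $v=te$ gives
\[
|w(z+\theta^nte)-w(z)|\le C\theta^n\qquad\text{for all }z,\ |t|\le1,\ n\ge0 .
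\]
Thus $w$ is uniformly Lipschitz in the direction $e$, and its derivative $a=\partial_ew$ belongs to $L^\infty(\T^3)$.
Since $Be=\theta e$, we have $\partial_ew_n=a\circ B^n$. For $q\in\Z^3\setminus\{0\}$, the Fourier coefficients therefore satisfy
\[
2\pi i\,(q\cdot e)\,\widehat{w_n}(q)=\widehat a\big((B^T)^{-n}q\big)\longrightarrow0,
\]
by the Riemann--Lebesgue lemma and the hyperbolicity of $B$. By Lemma \ref{liouville}, $q\cdot e\ne0$,
so $\widehat{w_n}(q)\to0$. Consequently every Fourier coefficient $(e^{2\pi i\,q\cdot v}-1)\widehat{w_n}(q)$ of
$b_n(\cdot,v)$, including the one at $q=0$, tends to zero uniformly in $v$. The sequence $b_n$ is bounded, so it tends weakly to zero.
\ep{Claim \ref{weak}}

By Mazur's lemma, a sequence of finite convex combinations of the $b_n$ tends to $0$ in $L^2$. After passing to
a subsequence, it tends to $0$ almost everywhere. Let $\psi_j$ be the same convex combinations of the $\phi_n$.
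They satisfy the bounds of Claim \ref{bounds}. By \eqref{increment} and Fubini's theorem, for almost every $y$,
\[
\psi_j(g(y+v))-\psi_j(g(y))\longrightarrow\ell(v)=h^\sigma(g(y+v))-h^\sigma(g(y))
\]
for almost every $v\in Q$. So, for a dense set of points $x=g(y)$, the functions $\psi_j-\psi_j(x)$ converge to
$h^\sigma-h^\sigma(x)$ on a dense subset of $P_x$. By the Arzel\`a--Ascoli theorem and the continuity of $h^\sigma$,
the function $h^\sigma\circ\gamma_x$ is then $C^\infty$, with
\[
\|D^r(h^\sigma\circ\gamma_x)\|\le C_r\qquad(r\ge1).
\]
Since $h^\sigma\circ\gamma_x$ depends continuously on $x$, the same theorem extends this to every $x$.
Theorem \ref{journe} now shows that $h^\sigma$ is $C^\infty$.
\ep{Theorem \ref{thmB}}

%----------------------------------------------------------
\section{Proof of the Main Theorem}\label{secMain}
%----------------------------------------------------------

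A smooth conjugacy preserves the Lyapunov spectrum at every point, and domination orders the exponents of
$E^s,E^c,E^u$. So (1) implies (2). Clearly (2) implies (3).

Assume (3). By Theorems \ref{thmA} and \ref{thmB}, \eqref{rates} holds, $h$ is a homeomorphism,
and $h^s,h^c$ are smooth. It remains to show that $h^u$ is smooth and that $Dh$ is invertible.

\subsection{Strategy}
Define a smooth periodic vector field $X$ by
\[
\iota_X\Omega=dh^s\wedge dh^c .
\]
For every smooth function $k$ we have
\begin{equation}\label{wedge}
dh^s\wedge dh^c\wedge dk=(Xk)\,\Omega,
\end{equation}
and in particular $Xh^s=Xh^c=0$. We find a smooth $k$, with $k-\ell^u$ periodic, for which $Xk$ is a nonzero constant.
Then we check that $k$ differs from $h^u$ by a constant.

\subsection{The third coordinate}
Since $f^*\Omega=\Omega$ and $f^*(dh^s\wedge dh^c)=\mu_u^{-1}\,dh^s\wedge dh^c$,
\begin{equation}\label{invariance}
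Df\cdot X=\mu_u\,X\circ f .
\end{equation}

\begin{claim}\label{field}
$X$ is tangent to $E^u$ and vanishes nowhere.
\end{claim}
\bp
Each component $X^\sigma\in E^\sigma$ of $X$ satisfies \eqref{invariance}. So \eqref{rates} gives
\[
|X^\sigma(f^nx)|\asymp(\mu_\sigma/\mu_u)^n\,|X^\sigma(x)|\qquad(n\in\Z),
\]
where either both sides vanish or neither does. Letting $n\to-\infty$ shows that $X^s=X^c=0$, since $X$ is bounded.
Next, $f$ is conjugate to $A$, so it has a dense orbit, and along this orbit the values of $|X|$ are all comparable.
If $X$ had a zero, it would thus vanish identically. This is impossible, because $dh^s\wedge dh^c$ is cohomologous
on $\T^3$ to the nonzero constant form $\ell^s\wedge\ell^c$.
\ep{Claim \ref{field}}

\begin{claim}\label{straighten}
The orbits of $X$ are dense in $\T^3$. There is a smooth function $k$ such that $k-\ell^u$ is periodic and $Xk$ is a nonzero constant.
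\end{claim}
\bp
Let $\varphi_t$ be the flow of $X$ on $\R^3$, and put $k_0=\frac1T\int_0^T\ell^u\circ\varphi_t\,dt$.
Then $k_0-\ell^u$ is periodic and $Xk_0=(\ell^u\circ\varphi_T-\ell^u)/T$. By Claim \ref{field} the flow moves along
$\cW^u$ with speed bounded below. So, by \eqref{escape}, $Xk_0$ vanishes nowhere if $T$ is large.

By \eqref{wedge}, the map $K=h^se_s+h^ce_c+k_0e_u$ is a local diffeomorphism. Since $K-\id$ is periodic,
$K$ induces a covering of $\T^3$ of degree one, that is, a diffeomorphism. It takes $X$ to $e_u/\tau$, where
$\tau=(1/Xk_0)\circ K^{-1}$ is smooth, periodic and nowhere zero. By Lemma \ref{liouville}, the orbits of $X$ are dense.

Let $\bar\tau\ne0$ be the mean of $\tau$. By Lemma \ref{liouville} again, the coefficients of
\[
\xi(y)=\sum_{q\ne0}\frac{\widehat\tau(q)}{2\pi i\,\bar\tau\,(q\cdot e_u)}\,e^{2\pi i\,q\cdot y}
\]
decay faster than any power of $|q|$. So $\xi$ is a smooth real function with $1+\partial_{e_u}\xi=\tau/\bar\tau$.
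The function $k=k_0+\xi\circ K$ satisfies $Xk=1/\bar\tau$.
\ep{Claim \ref{straighten}}

The function $k\circ f-\mu_uk$ is periodic. By \eqref{invariance}, its derivative along $X$ is
$\mu_u(Xk)\circ f-\mu_uXk=0$. It is therefore constant, and after adding a constant to $k$ we have $k\circ f=\mu_uk$.
Then $h^u-k$ is bounded and satisfies $(h^u-k)\circ f=\mu_u(h^u-k)$, so $h^u=k$.

Hence $h$ is $C^\infty$, and \eqref{wedge} shows that $Dh$ is invertible everywhere.
So $h$ is a $C^\infty$ diffeomorphism that conjugates $f$ to $A$.
\ep{Main Theorem}

\end{document}
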